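\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\Barc}{Bar}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\Cob}{\mathsf{C}}
\newcommand{\arr}{\longrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
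\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Spaces of Units and Their Natural Deloopings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lind proved that the standard constructions of the spectrum of units of a commutative ring spectrum agree. We prove that all constructions agree: a functor from commutative ring spectra to connective spectra is equivalent to $gl_1$ as soon as its zeroth space is naturally equivalent to $\GL_1$ as a space. We also classify the comparisons. The endomorphism spectrum of the functor $gl_1$ has homotopy groups $\pi_i\bS\oplus\pi_{i+1}\bS$ for $i\geq 0$, and there are exactly four comparisons up to homotopy. For $A_\infty$ ring spectra, and for $E_n$ ring spectra with $n$ finite, the natural $n$-fold delooping of $\GL_1$ is unique up to a contractible space of choices.
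\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A ring spectrum $R$ has an underlying space $\Omega^\infty R$, and the invertible components of this space form the space of units $\GL_1R$. When $R$ is commutative, $\GL_1R$ is the zeroth space of a spectrum $gl_1R$. The construction of that spectrum depends on a model for spectra, on a way of recording the multiplication of $R$ at the level of spaces, and on an infinite loop space machine. May, Quinn and Ray \cite{MQR} made one set of choices and Schlichtkrull \cite{Schl} made another. Lind \cite[Theorems 1.2 and 1.4]{Lind} compared symmetric spectra, orthogonal spectra, $\mathbb{L}$-spectra and $S$-modules. He showed that on homotopy categories they give the same functor $\Omega^\infty$, the same $A_\infty$ space $\GL_1R$, and the same spectrum $gl_1R$.

Lind's proof carries the multiplicative structure along a chain of monoidal Quillen equivalences. This leaves two questions. Could another construction put a different natural infinite loop structure on the same spaces? And how many comparisons are there between two given constructions? We answer both.

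Let $\sU$, $\sT$ and $\sS$ be the $\infty$-categories of spaces, based spaces and spectra. For $1\leq n\leq\infty$, let $\sA_n$ be the $\infty$-category of $E_n$ ring spectra. We start with a short result about $\Omega^\infty$.

\begin{theorem}\label{thm:loops}
Let $M$ and $M'$ be lifts of $\Omega^\infty\colon\sA_\infty\arr\sU$ to functors with values in $E_\infty$ spaces, both inducing the ring multiplication on $\pi_0$. The space of natural $E_\infty$ equivalences $M\simeq M'$ is contractible.
\end{theorem}

The units are harder, but for them no multiplicative hypothesis is needed. For $1\leq k<\infty$, a \emph{$k$-fold delooping of $\GL_1$ on $\sA_n$} is a functor $Y$ from $\sA_n$ to $(k-1)$-connected based spaces such that $\Omega^kY$ is equivalent to $\GL_1$ as a functor to unbased spaces. For $k=\infty$ we make the same definition with $Y$ taking values in connective spectra. When $k\leq n$ there is a standard example $B^k\GL_1$, where $B^\infty\GL_1=gl_1$. Our main result is the following.

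\begin{theorem}\label{thm:main}\leavevmode
\begin{itemize}
\item[(i)] For $1\leq k\leq\infty$, every $k$-fold delooping of $\GL_1$ on $\sA_\infty$ is equivalent to $B^k\GL_1$.
\item[(ii)] For $1\leq n<\infty$, every $n$-fold delooping of $\GL_1$ on $\sA_n$ is equivalent to $B^n\GL_1$. There is no $k$-fold delooping on $\sA_n$ with $k>n$.
\end{itemize}
\end{theorem}

\noindent Thus a comparison of underlying spaces forces a comparison of spectra of units, whatever the construction. Lind's comparison of units is a special case (Corollary \ref{cor:models}). The theorem does not cover the range $k<n<\infty$, which we leave open.

Next we determine all of the comparisons. Write $\bS$ for the sphere spectrum.

\begin{theorem}\label{thm:count}\leavevmode
\begin{itemize}
\item[(i)] Between two $k$-fold deloopings of $\GL_1$ on $\sA_\infty$ there are exactly two homotopy classes of equivalences if $k=1$, and exactly four if $2\leq k\leq\infty$. The spectrum $\map(gl_1,gl_1)$ of natural endomorphisms is connective, and
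\[
\pi_i\map(gl_1,gl_1)\cong\pi_i\bS\oplus\pi_{i+1}\bS\qquad(i\geq0).
\]
As a ring, $\pi_0\map(gl_1,gl_1)\cong\bZ[\epsilon]/(2\epsilon,\epsilon^2)$.
\item[(ii)] For $1\leq n<\infty$, the space of equivalences between two $n$-fold deloopings of $\GL_1$ on $\sA_n$ is contractible.
\end{itemize}
\end{theorem}

\noindent The comparison of $A_\infty$ spaces of units is therefore canonical. The comparison of spectra of units is not: the automorphism $1+\epsilon$ of $gl_1$ is naturally homotopic to the identity as a map of spaces, but not as a map of spectra. Theorems \ref{thm:main} and \ref{thm:count} are proved as Theorems \ref{thm:comm}, \ref{thm:end}, \ref{thm:assoc}, \ref{thm:En} and Corollary \ref{cor:none}.

Several uniqueness and comparison results are already known. May and Thomason \cite{MT} proved the uniqueness of infinite loop space machines, and Gepner, Groth and Nikolaus \cite{GGN} proved a multiplicative form of it. Ando, Blumberg, Gepner, Hopkins and Rezk \cite{ABGHR} characterized $gl_1$ as the right adjoint of $\Sigma^\infty_+\Omega^\infty$. Sagave \cite{Sag} related $gl_1$ to graded units, and Schwede \cite{Schw} and B\"ohme \cite{Boh} extended Lind's equivalences of spaces to global homotopy theory. In this work the coherent multiplication is part of the input, whereas here it is the unknown.

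The closest calculations that we know of are the following two. Carmeli, Nikolaus and Yuan \cite{CNY} computed the maps between spherical group rings of finitely generated abelian groups, which concerns strict units. Mandell \cite{Man} found that the augmentations of a $p$-adic cochain algebra form a free loop space. This suggested the shifted summand in Theorem \ref{thm:count}, although our proof does not use it. Our main tools are the integral logarithm of Oliver and Taylor \cite{Oli} and Dwyer's convergence theorem \cite{Dwy} when $n=\infty$, and Koszul duality \cite{HA,Mat} when $n$ is finite.

\medskip

\emph{Outline.} Theorem \ref{thm:loops} is proved in \S\ref{sec:loops}. In \S\ref{sec:units} we show that a delooping induces the usual product on $\GL_1$ up to homotopy. The central calculation is in \S\ref{sec:calc}, and \S\ref{sec:comm} applies it to commutative ring spectra. We treat $A_\infty$ ring spectra in \S\ref{sec:assoc} and $E_n$ ring spectra in \S\ref{sec:En}. In \S\ref{sec:models} we return to point-set models and give two examples that delimit the theorem. The appendix collects known facts on cosimplicial objects and bar constructions.

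\medskip

\emph{Conventions.} Functors and natural transformations are those of $\infty$-categories, and functor categories are formed in a larger universe. We write $\Nat$ and $\Nat_*$ for spaces of unbased and based natural transformations. We set $\bS[X]=\Sigma^\infty_+X$, $\pi_0^\times R=(\pi_0R)^\times$ and $sl_1=\tau_{\geq1}gl_1$. The category of $(k-1)$-connected based spaces is $\sT_{\geq k}$. A spectrum is \emph{connected} if it is $1$-connective, and a functor is \emph{additive} if it preserves finite sums. The standard deloopings are the right adjoints in
\[
\bS[\Omega^n-]\colon\sT_{\geq n}\rightleftarrows\sA_n\colon B^n\GL_1,
\qquad
\bS[\Omega^\infty-]\colon\sS_{\geq0}\rightleftarrows\sA_\infty\colon gl_1.
\]

\section{Infinite loop space theory of commutative ring spectra}\label{sec:loops}

The functor $\Omega^\infty$ on $\sA_\infty$ is corepresented by the free ring $A=\bS[\coprod_rB\Sigma_r]$, with $\pi_0A=\bZ[t]$. Coproducts in $\sA_\infty$ are smash products. By the Yoneda lemma, a natural $E_\infty$ structure on $\Omega^\infty$ is therefore a cocommutative coalgebra structure on the object $A$ of $\sA_\infty$.

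\begin{proof}[Proof of Theorem \ref{thm:loops}]
The forgetful functor $\sA_\infty\arr\sS$ is symmetric monoidal, so its left adjoint lifts to a left adjoint on cocommutative coalgebras (the dual of \cite[7.3.2.13]{HA}). Let $M_0$ be the functor corepresented by the image of the coalgebra $\bS$. It suffices to show that the space of equivalences $M\arr M_0$ is contractible for every $M$ as in the theorem.

Give $A$ the coalgebra structure determined by $M$. Natural $E_\infty$ maps $M\arr M_0$ correspond to maps $\bS\arr A$ of cocommutative coalgebras in spectra. Such a map selects a grouplike element $t^r$ of $\bZ[t]$, and it gives an equivalence exactly when $r=1$.

The comultiplication and counit of $A$ are ring maps sending $t$ to $t\otimes t$ and to $1$. Since $A$ is free, they are homotopic to the maps induced by the diagonal and the projection of the space $\coprod_rB\Sigma_r$. The characteristic function of $B\Sigma_1$ is thus an idempotent $e$ in the ring $[A,\bS]$.

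An idempotent splits a commutative algebra in an idempotent complete stable symmetric monoidal category as the product of two localizations. Applied in $\sS^{\mathrm{op}}$, this splits the coalgebra $A$ as $A'\oplus A''$, and the coalgebra maps $\bS\arr A$ that pull $e$ back to $1$ are the maps $\bS\arr A'$. These are the maps with $r=1$. The spectrum $A'$ is the summand $\bS[B\Sigma_1]$, so its counit is an equivalence. Hence $A'$ is a terminal coalgebra, and the space of maps $\bS\arr A'$ is contractible.
\end{proof}

After $t$ is inverted, the point $B\Sigma_1$ is replaced by a whole component of $\Omega^\infty\bS$. The units therefore need a different argument.

\section{The space of units and its deloopings}\label{sec:units}

Fix $1\leq n\leq\infty$. The functor $(\GL_1)^m$ on $\sA_n$ is corepresented by
\[
A_m=\bS[\Omega^n(\textstyle\bigvee_mS^n)]\quad(n<\infty),
\qquad
A_m=\bS[\Omega^\infty(\bS^{\oplus m})]\quad(n=\infty).
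\]
We have $\pi_0A_m=\bZ[\Lambda_m]$, where $\Lambda_m$ is the free group on $t_1,\dots,t_m$ if $n=1$ and the free abelian group otherwise. The units of $\bZ[\Lambda_m]$ are $\pm\Lambda_m$ \cite{Hig}. By the Yoneda lemma,
\begin{equation}\label{eq:yoneda}
\pi_0\Nat((\GL_1)^m,\GL_1)=\pm\Lambda_m.
\end{equation}

\begin{lemma}\label{lem:normal}
For every $k$-fold delooping $Y$ there is a natural based equivalence $\alpha\colon\Omega^kY\simeq\GL_1$ that preserves products up to natural homotopy.
\end{lemma}

\begin{proof}
Transport the unit and the loop product along any natural equivalence. By \eqref{eq:yoneda} the unit is $\pm1$, and after multiplying by $-1$ if necessary we may assume that it is $1$. The product is then a word $w(t_1,t_2)\in\Lambda_2$ with $w(t,1)=w(1,t)=t$. If $n\geq2$, this forces $w=t_1t_2$.

If $n=1$, then $w$ defines a comonoid structure $\Delta$ on the group $\bZ$ with respect to the free product. By Kan's theorem \cite{Kan}, a comonoid in groups is free on the elements $g\neq1$ for which $\Delta(g)$ is the first copy of $g$ times the second. So $w$ is $t_1t_2$ or $t_2t_1$. In the second case we compose with the inversion of $\GL_1$.
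\end{proof}

We equip every delooping with such an $\alpha$, taking the usual one for $B^k\GL_1$. A map of deloopings induces a based self-map of $\GL_1$, which is $t\mapsto t^a$ by \eqref{eq:yoneda}. We call $a$ the \emph{degree} of the map. Since $\Omega^k$ detects equivalences of $k$-connective objects, a map of deloopings is an equivalence if and only if its degree is $\pm1$.

\section{The units of spherical group rings}\label{sec:calc}

For a connective spectrum $E$, let $E^\bullet$ be the cosimplicial spectrum of based maps from the simplicial circle to $E$. Thus $E^q=E^{\oplus q}$ and $\Tot E^\bullet=\Sigma^{-1}E$. Let $\phi$ be a spectrum-valued functor with $\phi(0)=0$, defined on a full subcategory of $\sS_{\geq0}$ that is closed under finite sums. Set
\[
(\Cob\phi)(E)=\Tot\phi(E^\bullet).
\]
The construction $\Cob$ is exact in $\phi$ and commutes with precomposition by additive functors. Projection to $\Tot_1$ gives a map $\Sigma\Cob\phi\arr\phi$, which is an equivalence if $\phi$ is additive. Similarly, an additive functor to abelian groups takes $E^\bullet$ to a cosimplicial group with cohomology only in degree $1$.

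Our aim is to compute the iterates $\Cob^kv$, where
\[
v(E)=\fib\bigl(gl_1\bS[\Omega^\infty E]\arr gl_1\bS\bigr).
\]
The unit of the adjunction gives a map $E\arr v(E)$, and this has a natural retraction. Indeed, let $\bS\oplus E$ be the trivial square-zero extension. The functor $\fib(gl_1(\bS\oplus E)\arr gl_1\bS)$ is additive and has underlying space $\Omega^\infty E$. It is therefore equivalent to $E$, because a product-preserving functor from an additive category to spaces has a unique additive lift to connective spectra \cite[\S2]{GGN}. This equivalence is adjoint to a ring map $\bS[\Omega^\infty E]\arr\bS\oplus E$, which induces the retraction. We write
\[
v(E)=E\oplus\bar v(E).
\]

We also need a completed version. Let $\sF$ be the category of connective spectra with finite homotopy groups. Each $E\in\sF$ is the product of its $p$-primary parts $E_p$, and we set
\[
u(E)=\prod_p\fib\bigl(gl_1(\bS[\Omega^\infty E_p]^\wedge_p)\arr gl_1\bS^\wedge_p\bigr).
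\]
Completing the ring map above gives a splitting $u(E)=E\oplus\bar u(E)$, and the natural map $v(E)\arr u(E)$ respects the splittings. If $E\in\sF$ is connected, this map is an equivalence. The reason is that the reduced stable homotopy groups of $\Omega^\infty E$ are then finite, and their $p$-primary parts are those of $\Omega^\infty E_p$.

\begin{lemma}\label{lem:higher}
Let $w$ be one of $v,\bar v,u,\bar u$ and let $j\geq1$. The map $\pi_jw(\tau_{\geq1}E^\bullet)\arr\pi_jw(E^\bullet)$ is injective and induces an isomorphism on cohomology. This cohomology vanishes in degrees $s>j$. Moreover,
\[
\Cob(w\circ\tau_{\geq1})\simeq\Cob(\tau_{\geq1}\circ w).
\]
\end{lemma}

\begin{proof}
Let $Z=\Omega^\infty\tau_{\geq1}E$. Multiplication gives a natural isomorphism
\[
\pi_j\bS[\Omega^\infty E]\cong\bZ[\pi_0E]\otimes\pi_j\bS[Z].
\]
For $w=v$, the map in question is thus injective with cokernel $\widetilde\bZ[\pi_0E^\bullet]\otimes\pi_j\bS[Z^\bullet]$. This is acyclic by Lemma \ref{lem:acyclic}. In degree $s\geq1$, the normalized complex of $\pi_j\Sigma^\infty Z^\bullet$ is $\pi_j\Sigma^\infty Z^{\wedge s}$, which is zero for $s>j$ because $Z$ is connected. The last claim follows by applying Lemma \ref{lem:tot} to the cofiber. The same proof works for $u$, one prime at a time, and $\bar v,\bar u$ are retracts of $v,u$.
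\end{proof}

\begin{lemma}\label{lem:EM}
If $E\in\sF$ is connected, the natural map $\bar u(\Sigma^{-1}E)\arr\Cob\bar u(E)$ is an equivalence.
\end{lemma}

\begin{proof}
We may assume $E=E_p$, and it suffices to treat $u$. Put $Z=\Omega^\infty E$. Dwyer's theorem \cite{Dwy} says that the mod $p$ Eilenberg--Moore spectral sequence converges strongly when the fundamental group of the base acts nilpotently on each homology group of the fiber. This holds for the path fibration of $Z$, since $\pi_1Z$ is a finite $p$-group. Thus
\[
H\bF_p\wedge\bS[\Omega Z]\simeq\Tot\bigl(H\bF_p\wedge\bS[Z^\bullet]\bigr).
\]
The layers $\Sigma^{-s}\Sigma^\infty Z^{\wedge s}$ of the tower for $\Tot\bS[Z^\bullet]$ are connective and $H\bF_p$ has finite type, so smashing with $H\bF_p$ commutes with this totalization. It follows that $\bS[\Omega Z]^\wedge_p\simeq\Tot(\bS[Z^\bullet]^\wedge_p)$.

As a functor to connective spectra, $gl_1$ preserves limits. Hence $u(\Sigma^{-1}E)\simeq\tau_{\geq0}\Cob u(E)$. Finally, $\pi_0u(E^\bullet)=0$, so $\Cob u(E)$ is connective by Lemmas \ref{lem:higher} and \ref{lem:tot}.
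\end{proof}

The next lemma is the source of the extra endomorphisms of $gl_1$.

\begin{lemma}\label{lem:log}
For $E\in\sF$, the cohomology of $\pi_0\bar u(E^\bullet)$ is concentrated in degree $2$, where it is naturally isomorphic to $\pi_0E$.
\end{lemma}

\begin{proof}
We may assume that $E=E_p$. Let $\pi=\pi_0E$, and let $I(\pi)$ be the augmentation ideal of $\bZ_p[\pi]$. Then $\pi_0\bar u(E)=(1+I(\pi))/\pi$. Let $\Phi$ be the linear map with $\Phi(g)=g^p$ for $g\in\pi$. By \cite[Theorems 6.6 and 7.3]{Oli}, with the summand belonging to the trivial group removed, the integral logarithm gives an exact sequence
\[
0\arr(1+I(\pi))/\pi\xrightarrow{\ (1-\Phi/p)\log\ }I(\pi)\arr\pi\arr0.
\]
The last map is $\sum a_gg\mapsto\prod g^{a_g}$. The formulas show that the sequence is natural in $\pi$. Now $I(\pi^\bullet)$ is acyclic by Lemma \ref{lem:acyclic}, and $\pi^\bullet$ has cohomology $\pi$ in degree $1$.
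\end{proof}

Let $\omega E=\Sigma^{-1}\tau_{\geq1}E$. This is an additive functor. By Serre's finiteness theorem it takes finite sums of copies of $\bS$ into $\sF$.

\begin{proposition}\label{prop:calc}
Let $E$ range over finite sums of copies of $\bS$.
\begin{itemize}
\item[(i)] For $k\geq1$, there are natural identifications $\tau_{\geq0}\Cob^k\bar v(E)\simeq\bar u(\omega^kE)$ and
\[
\pi_j\Cob^k\bar v(E)\cong
\begin{cases}
\pi_{j+k+1}E&-k\leq j\leq-2,\\
0&j=-1\text{ or }j<-k.
\end{cases}
\]
In particular, $\tau_{<0}\Cob^k\bar v$ is additive.
\item[(ii)] For $k\geq0$, we have $H^s(\pi_j\Cob^k\bar v(E^\bullet))=0$ whenever $j-s<-k-1$.
\item[(iii)] For $k\geq1$, the map $\Sigma\Cob^{k+1}\bar v\arr\Cob^k\bar v$ is an isomorphism on $\pi_j$ for $j\leq-2$.
\end{itemize}
\end{proposition}

\begin{proof}
Apply $\Cob$ to $\tau_{\geq1}\bar u\arr\bar u\arr H\pi_0\bar u$. The three lemmas give a natural fiber sequence
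\begin{equation}\label{eq:step}
\bar u(\omega F)\arr\Cob\bar u(F)\arr\Sigma^{-2}H\pi_0F\qquad(F\in\sF).
\end{equation}

We prove (i) by induction. By \eqref{eq:yoneda}, $\pi_0v(E)=\pi_0E$, so $\bar v(E)$ is connected. Lemmas \ref{lem:higher} and \ref{lem:EM} give
\[
\Cob\bar v(E)\simeq\Cob\bar v(\tau_{\geq1}E)\simeq\Cob\bar u(\tau_{\geq1}E)\simeq\bar u(\omega E),
\]
which is the case $k=1$. Assume (i) for $k$, put $\psi=\Cob^k\bar v$, and consider the fiber sequence
\begin{equation}\label{eq:ind}
\Cob\tau_{\geq0}\psi(E)\arr\Cob\psi(E)\arr\Cob\tau_{<0}\psi(E).
\end{equation}
By \eqref{eq:step}, the left term has connective cover $\bar u(\omega^{k+1}E)$, and its only other homotopy group is $\pi_kE$ in degree $-2$. Since $\tau_{<0}\psi$ is additive, the right term is $\Sigma^{-1}\tau_{<0}\psi(E)$. Its homotopy groups are $\pi_{j+k+2}E$ in degrees $-k-1\leq j\leq-3$. This proves (i) for $k+1$.

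The suspension of the left term of \eqref{eq:ind} is $(-1)$-connective, and the suspension of the right term maps by an equivalence to $\tau_{<0}\psi(E)$. This proves (iii).

For (ii), Lemma \ref{lem:higher} and part (i) show that cohomology with $j\geq1$ occurs only for $s\leq j$. There are no other groups if $k=0$. If $k\geq1$, then $j=0$ contributes only at $s=2$ by Lemma \ref{lem:log}. Negative $j$ contribute only for $j\geq-k$ and $s=1$, by additivity.
\end{proof}

\section{Comparison of units of commutative ring spectra}\label{sec:comm}

For functors $X\colon\sA_\infty\arr\sT$ and $G\colon\sA_\infty\arr\sS$, write $\Gamma(X;G)$ for the spectrum of natural maps $\Sigma^\infty X\arr G$. Let $E$ be a finite sum of copies of $\bS$, and set
\[
X_{k,E}(R)=\Omega^\infty\Sigma^k\map(E,gl_1R).
\]
For $E=\bS^{\oplus m}$ this is $(B^k\GL_1)^m$. The functor $X_{0,E}$ is corepresented by $\bS[\Omega^\infty E]$, and the bar construction exhibits $X_{k+1,E}$ as the realization of $X_{k,E^\bullet}$. Induction on $k$ gives, naturally in $E$,
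\begin{equation}\label{eq:gamma}
\begin{aligned}
\Gamma(X_{k,E};gl_1)&\simeq\Cob^kv(E)\simeq\Sigma^{-k}E\oplus\Cob^k\bar v(E),\\
\Gamma(X_{k,E};sl_1)&\simeq\Cob^k(\tau_{\geq1}v)(E)\simeq\Sigma^{-k}\tau_{\geq1}E\oplus\Cob^k\bar v(E).
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:comm}
For $1\leq k\leq\infty$, every $k$-fold delooping $Y$ of $\GL_1$ on $\sA_\infty$ is equivalent to $B^k\GL_1$.
\end{theorem}

\begin{proof}
Suppose first that $k$ is finite. By induction on $k$, starting from Lemma \ref{lem:normal}, we may identify the based functor $X=\Omega Y$ with $B^{k-1}\GL_1$.

We claim that the loop product on $X$ is naturally homotopic to the standard product. For $k=1$ this is Lemma \ref{lem:normal}. For $k\geq2$, the group
\[
\pi_0\Nat_*(X_{k-1,E},X)=\pi_{1-k}\Cob^{k-1}v(E)
\]
is an additive functor of $E$, by \eqref{eq:gamma} and Proposition \ref{prop:calc}(i). A based natural map $X\times X\arr X$ is therefore determined up to homotopy by its restrictions to the two axes. This proves the claim.

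The functor $Y$ is the realization of the \v Cech nerve $[q]\mapsto X^q$ of its base point, so
\[
\Gamma(Y;sl_1)\simeq\Tot_{[q]}\Gamma(X^q;sl_1).
\]
This cosimplicial spectrum may depend on $Y$. However, up to homotopy the faces of the nerve are projections and products, and the degeneracies insert the base point. By the claim, the cosimplicial \emph{homotopy groups} are those of the standard bar construction, namely
\[
\pi_j\bigl(\Sigma^{1-k}\tau_{\geq1}E^\bullet\bigr)\oplus\pi_j\Cob^{k-1}\bar v(E^\bullet),\qquad E=\bS.
\]
The first summand has cohomology only for $s=1$ and $j\geq2-k$. The second has none for $j-s<-k$, by Proposition \ref{prop:calc}(ii). By Lemma \ref{lem:tot}, $\pi_{-k-1}\Gamma(Y;sl_1)=0$.

Now use the fiber sequence $sl_1\arr gl_1\arr H\pi_0^\times$. The vanishing shows that the fundamental class of $Y$ in $\pi_{-k}\Gamma(Y;H\pi_0^\times)$ lifts to $\pi_{-k}\Gamma(Y;gl_1)$. A lift is a map $Y\arr B^k\GL_1$ of degree $1$, and hence an equivalence.

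Let $k=\infty$. Each $Y_i=\Omega^\infty\Sigma^iY$ is equivalent to $B^i\GL_1$ by the finite case. Since $Y\simeq\colim_i\Sigma^{-i}\Sigma^\infty Y_i$, we have
\[
\map(Y,sl_1)\simeq\lim_i\Sigma^i\Gamma(Y_i;sl_1).
\]
By \eqref{eq:gamma} and Proposition \ref{prop:calc}(i), every term of this tower is connective with finite $\pi_0$. The Milnor sequence then gives $\pi_{-1}\map(Y,sl_1)=0$, whatever the transition maps are. Thus $Y\arr H\pi_0^\times$ lifts to a map $Y\arr gl_1$ of degree $1$.
\end{proof}

\begin{theorem}\label{thm:end}
The group of homotopy classes of natural based endomorphisms of $B^k\GL_1$ on $\sA_\infty$ is $\bZ$ for $k=1$ and $\bZ\oplus\bZ/2$ for $2\leq k\leq\infty$. Two of these classes are invertible in the first case, and four in the second. The spectrum $\map(gl_1,gl_1)$ is as described in Theorem \ref{thm:count}.
\end{theorem}

\begin{proof}
For finite $k$ the group is $\bZ\oplus\pi_{-k}\Cob^k\bar v(\bS)$ by \eqref{eq:gamma}. By Proposition \ref{prop:calc}(i), the second summand is zero for $k=1$ and is $\pi_1\bS=\bZ/2$ otherwise.

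The structure map $\Sigma B^k\GL_1\arr B^{k+1}\GL_1$ is the inclusion of the $1$-skeleton of the bar construction. Therefore
\[
\map(gl_1,gl_1)\simeq\bS\oplus\lim_k\Sigma^k\Cob^k\bar v(\bS),
\]
with the transition maps of Proposition \ref{prop:calc}(iii). For fixed $i$ the tower of groups $\pi_i$ is eventually constant. Its value is $\pi_{i+1}\bS$ for $i\geq0$ and zero for $i<0$.

For every $k$ the degree is a surjective homomorphism to $\bZ$, so its kernel is the torsion subgroup. The invertible classes are those of degree $\pm1$, which gives the count. Finally, let $\epsilon$ be the nonzero torsion class for $k=\infty$. Then $\epsilon^2$ is $0$ or $\epsilon$. The class $1+\epsilon$ has degree $1$ and is invertible, so $(1+\epsilon)\epsilon\neq0$. Hence $\epsilon^2=0$.
\end{proof}

\section{Comparison of units of $A_\infty$ ring spectra}\label{sec:assoc}

For $n=1$ all of the obstruction groups vanish.

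\begin{theorem}\label{thm:assoc}
If $Y$ is a $1$-fold delooping of $\GL_1$ on $\sA_1$, then the space of equivalences $B\GL_1\arr Y$ is contractible.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:normal}, $\pi_1Y(R)=\pi_0^\times R$, and this group acts on $\pi_{j+1}Y(R)=\pi_jR$ by conjugation for $j\geq1$. The space $\Nat_*(B\GL_1,\tau_{\leq1}Y)$ is the set of natural endomorphisms of the group $\pi_0^\times$. By \eqref{eq:yoneda}, these are the maps $t\mapsto t^a$ with $(t_1t_2)^a=t_1^at_2^a$ in the free group. Thus $a$ is $0$ or $1$, and the equivalences are the lifts of $a=1$ through the Postnikov tower of $Y$.

Based lifts through the stage $\tau_{\leq j+1}Y\arr\tau_{\leq j}Y$ are governed by the reduced cohomology of the functor $B\GL_1$ with local coefficients in $\pi_j$. Since $(\GL_1)^q$ is corepresented by $\bS[\Lambda_q]$, the unreduced cohomology is computed by the cosimplicial group
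\[
[q]\longmapsto\pi_j\bS[\Lambda_q]=\pi_j\bS\otimes\bZ[\Lambda_q].
\]
Its structure maps are those of inhomogeneous group cochains. The coface $d^0$ sends a word $w$ to $t_1w(t_2,\dots,t_{q+1})t_1^{-1}$, and the other structure maps are substitutions. So $[q]\mapsto\Lambda_q$ is a cosimplicial set, based at the empty word. By Lemma \ref{lem:acyclic} the reduced cohomology is zero in every degree. The space of lifts is therefore contractible at each stage, and also in the limit.
\end{proof}

\section{Comparison of units of $E_n$ ring spectra}\label{sec:En}

Fix $2\leq n<\infty$, and let $Y$ be an $n$-fold delooping of $\GL_1$ on $\sA_n$. The functor $\Omega^n\colon\sT_{\geq n}\arr\sU$ is conservative and preserves limits and filtered colimits. So $Y$ preserves limits and filtered colimits, and has a left adjoint $L\colon\sT_{\geq n}\arr\sA_n$. The equivalence $\alpha$ identifies $L(\bigvee_mS^n)$ with $A_m$. We must compare $L$ with $L_0=\bS[\Omega^n-]$. We do this first on $n$-connected spaces, and then extend the comparison by means of a completion.

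Let $\kappa$ be $\bS$ or $H\bF_p$, and let $\Free$ denote the free $E_n$ algebra on a $\kappa$-module. A colimit-preserving functor $K$ from $\sT_{\geq n}$ to $E_n$ algebras over $\kappa$ takes values in augmented algebras, because $K(*)=\kappa$. Say that $K$ has \emph{rank one} if $K(S^{n+1})\simeq\Free(\Sigma\kappa)$ as an augmented algebra. Write $K^+$ for the restriction of $K$ to $\sT_{\geq n+1}$.

\begin{proposition}\label{prop:rankone}
A rank one functor $K$ has an invariant $c(K)\in\pi_0\kappa$, defined up to units and compatible with base change, with the following properties.
\begin{itemize}
\item[(i)] If $c(K)$ and $c(K')$ are units, the space of equivalences $K^+\simeq K'^+$ is contractible.
\item[(ii)] If $\kappa=H\bF_p$ and $c(K)=c(K')=0$, then $K^+\simeq K'^+$.
\item[(iii)] $c(L_0)=1$.
\end{itemize}
\end{proposition}

\begin{proof}
The sphere $S^{n+1}$ generates $\sT_{\geq n+1}$ under colimits, so the values of $K^+$ have connected augmentation ideals. By Proposition \ref{prop:koszul}, equivalences between functors $K^+$ are the same as equivalences between the functors $\Barc^nK^+$ to coaugmented $E_n$ coalgebras.

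The coaugmentation coideal of $\Barc^nK^+$ is a colimit-preserving functor to $\kappa$-modules. The stabilization of $\sT_{\geq n+1}$ is $\sS$, so this functor has the form $X\mapsto M\wedge X$. Evaluation at $S^{n+1}$ gives $M\simeq\kappa$. Thus $\Barc^nK^+$ is a natural coaugmented $E_n$ coalgebra structure on $\kappa\wedge X_+$, for $n$-connected $X$.

Restriction from $\sT$ to $\sT_{\geq n+1}$ is an equivalence on $r$-excisive functors to $\kappa$-modules. Indeed, Goodwillie's construction \cite{Goo}
\[
T_rF(X)=\lim_{\emptyset\neq U\subset\{0,\dots,r\}}F(X*U)
\]
evaluates $F$ only on spaces more highly connected than $X$. It preserves $r$-excisive functors, and $F\arr T_rF$ is an equivalence for such functors. So $T_r^{n+1}$ is an inverse to restriction. Functors that are $r$-excisive for some $r$ are closed under objectwise smash product. Consequently the coalgebra structure extends uniquely to the functor $\kappa\wedge X_+$ on all of $\sT$.

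The extension is a colimit-preserving functor from $\sT$ to coaugmented coalgebras, and evaluation at $S^0$ is an equivalence on such functors. The dual of the value at $S^0$ is an augmented $E_n$ algebra $B_K$ with underlying module $\kappa\oplus\kappa e$, where $e$ generates the augmentation ideal. We have identified the space of equivalences $K^+\simeq K'^+$ with the space of augmented equivalences $B_{K'}\simeq B_K$.

Define $c=c(K)$ by $e^2=ce$ in $\pi_0B_K$. If $c$ is a unit, the idempotent $e/c$ splits $B_K$ as $\kappa\times\kappa$. Each factor is a localization of this product, so the space of algebra maps $\kappa\times\kappa\arr\kappa$ is discrete and consists of the two projections. The space of augmented automorphisms is therefore contractible, which proves (i). If $\kappa=H\bF_p$, then $B_K$ is an ordinary ring, which proves (ii). For (iii), $\Barc^nL_0(X)$ is $\bS[X]$ with its diagonal, so $B_{L_0}=\bS\times\bS$.
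\end{proof}

Let $\check C^\bullet X$ be the \v Cech conerve of $X\arr*$, so that $\check C^qX$ is a wedge of $q$ copies of $\Sigma X$. Define
\[
\widehat K(X)=\Tot K(\check C^\bullet X).
\]
This depends only on $K^+$, and there is a natural map $\rho\colon K\arr\widehat K$.

Let $\sW\subset\sT_{\geq n}$ be the full subcategory of finite wedges of $n$-spheres. The functor $\Lambda=\pi_n$ identifies its homotopy category with the category of finitely generated free abelian groups. For $X\in\sW$, set $N_j=\pi_j\bS[\Omega^n_0X]$, where $\Omega_0^nX$ is the base point component. This group is finitely generated, and $\pi_jL_0(X)=\bZ[\Lambda]\otimes N_j$. Let $\bZ[[\Lambda]]$ be the completion of $\bZ[\Lambda]$ at its augmentation ideal.

\begin{lemma}\label{lem:complete}
The functor $L$ has rank one. For $X\in\sW$, the map $\rho$ induces isomorphisms
\[
\pi_0\widehat L(X)\cong\bZ[[\Lambda]],\qquad\pi_j\widehat L_0(X)\cong\bZ[[\Lambda]]\otimes N_j.
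\]
Moreover, $c(L)=\pm1$.
\end{lemma}

\begin{proof}
Let $V=\bS^{\oplus m}$, with generators $x_i$, and consider the augmented map $\Free(V)\arr A_m$ given by $x_i\mapsto t_i-1$. It corepresents an inclusion of path components. So it induces an equivalence between the \v Cech conerves of the two augmentations. In particular $L(S^{n+1})\simeq\Free(\Sigma\bS)$, and
\[
\widehat L(\textstyle\bigvee_mS^n)\simeq\Tot\Free(\check C^\bullet V).
\]
Write $\Free=\bigoplus_rD_r$, where $D_r$ is the $r$-th extended power. Since $\check C^qV$ is connected, the sum $\bigoplus_rD_r(\check C^qV)$ is also a product. Since $D_r$ is $r$-excisive, $D_rV\simeq\Tot D_r(\check C^\bullet V)$. Hence the totalization is the graded completion $\prod_rD_rV$, with $\pi_0=\bZ[[x_1,\dots,x_m]]=\bZ[[\Lambda]]$.

The ring $\Free(V)$ is also free on the elements $t_i=1+x_i$. By the group completion theorem for free $E_n$ spaces \cite{Seg}, $\pi_jA_m$ is obtained from the graded $\bZ[x_1,\dots,x_m]$-module $Q=\pi_j\Free(V)$ by inverting the $t_i$. It follows that $Q/(x_1,\dots,x_m)Q\cong N_j$, so $Q$ is finitely generated. Therefore
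\[
\prod_r\pi_jD_rV\cong\bZ[[\Lambda]]\otimes_{\bZ[x_1,\dots,x_m]}Q\cong\bZ[[\Lambda]]\otimes N_j.
\]
These isomorphisms are natural in $X$, because augmented homomorphisms of power series rings are continuous.

To find $c(L)$, take $\kappa=H\bF_p$. Compare $K=\kappa\wedge L$ with the rank one functor $K_a(X)=\Free(\Sigma^{-n}\kappa\wedge X)$. The argument above gives $\pi_0\widehat K(S^n)=\pi_0\widehat K_a(S^n)=\bF_p[[x]]$. By Lemma \ref{lem:normal}, the degree $p$ map of $S^n$ acts on the first ring by $x\mapsto(1+x)^p-1=x^p$. It acts on the second by $x\mapsto0$. So $K^+\not\simeq K_a^+$.

Applying this to $L_0$, parts (i) and (iii) of Proposition \ref{prop:rankone} give $c(K_a)=0$. Applying it to $L$, part (ii) shows that $p$ does not divide $c(L)$. This holds for every prime $p$.
\end{proof}

\begin{proposition}\label{prop:algebraic}
Composition with $\rho$ is an equivalence
\[
\Nat(L,L_0)\arr\Nat(L,\widehat L_0).
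\]
\end{proposition}

\begin{proof}
By adjunction, this is the map $\Nat_*(\id,YL_0)\arr\Nat_*(\id,Y\widehat L_0)$. The diagonal of the $n$-fold bar construction on $\Omega^n$ writes the identity of $\sT_{\geq n}$ as $|\Map_*(W^\bullet,-)|$, for a cosimplicial object $W^\bullet$ of $\sW$. By the Yoneda lemma we may therefore restrict all functors to $\sW$. Let $\iota\colon\sW\arr\sT$ be the inclusion. For a functor $N\colon\sW\arr\mathrm{Ab}$ with $N(*)=0$, we have
\[
\widetilde H^s(\iota;N)=H^s(N(W^\bullet)).
\]
The cosimplicial group $\Lambda^\bullet=\pi_nW^\bullet$ is degreewise free, and its cohomology is $\bZ$ in degree $n$.

On $\pi_n$, a map $\iota\arr Y\widehat L_0$ induces a natural homomorphism $\Lambda\arr\bZ[[\Lambda]]^\times$. This is given by a series $f(t)\in\bZ[[t-1]]$ with $f(1)=1$ and $f(t_1t_2)=f(t_1)f(t_2)$. Taking logarithms over $\bQ$ shows that $f(t)=t^a$, with $a=f'(1)\in\bZ$. So the map lifts uniquely to the pullback
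\[
F=Y\widehat L_0\times_{K(\bZ[[\Lambda]]^\times,n)}K(\pm\Lambda,n).
\]

Put $P=\bZ[[\Lambda]]/\bZ[\Lambda]$. This is torsion free, since $\bF_p[\Lambda]\arr\bF_p[[\Lambda]]$ is injective for all $p$. By Lemma \ref{lem:complete}, the homotopy groups of the fiber of $YL_0\arr F$ are $P\otimes N_j$ in degree $n+j-1$, for $j\geq1$. All of these spaces are simply connected. By obstruction theory, it remains to prove that
\begin{equation}\label{eq:vanish}
\widetilde H^s(\iota;P\otimes N_j)=0\qquad\text{for }j\geq1\text{ and }s\leq n+j.
\end{equation}

First consider $P$. By Lemma \ref{lem:acyclic}, the augmentation ideals of $\bF_p[\Lambda^\bullet]$ and $\bF_p[\Lambda^\bullet/p^i]$ are acyclic. The same then holds for $\bF_p[[\Lambda^\bullet]]=\lim_i\bF_p[\Lambda^\bullet/p^i]$, because the transition maps are surjective. Thus $P(W^\bullet)/p$ is acyclic for all $p$, and $H^*(P(W^\bullet))$ is rational. By the Dold--Kan correspondence, $\Lambda^\bullet$ is cosimplicially homotopy equivalent to an object that is zero below degree $n$. Hence $H^s(P(W^\bullet))=0$ for $s<n$.

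Next consider $N_j\otimes\bQ=H_j(\Omega_0^nX;\bQ)$. The rational homology of $\Omega_0^nX$ is naturally the free graded commutative algebra on its rational homotopy. That homotopy consists of the Whitehead products of lengths $r\geq2$. Those of length $r$ lie in degree $(n-1)(r-1)$ and form a natural retract of $(\Lambda\otimes\bQ)^{\otimes r}$. So for $j\geq1$, the functor $N_j\otimes\bQ$ is a finite sum of retracts of tensor powers $(\Lambda\otimes\bQ)^{\otimes r}$ with $(n-1)r>j$. Evaluated on $W^\bullet$, such a power has cohomology only in degree $nr$. Hence $H^s(N_j(W^\bullet)\otimes\bQ)=0$ for $s\leq j$.

Since $P$ is torsion free with rational cohomology, the Eilenberg--Zilber and K\"unneth theorems now give \eqref{eq:vanish}.
\end{proof}

\begin{theorem}\label{thm:En}
The space of equivalences $B^n\GL_1\arr Y$ is contractible.
\end{theorem}

\begin{proof}
This is the space of equivalences $L\arr L_0$. By Proposition \ref{prop:rankone} and Lemma \ref{lem:complete}, the space of equivalences $L^+\simeq L_0^+$ is contractible. Choose one. It induces an equivalence $\widehat L\simeq\widehat L_0$, and by Proposition \ref{prop:algebraic} the composite $L\arr\widehat L\simeq\widehat L_0$ lifts to a map $f\colon L\arr L_0$.

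At $S^n$, the map $f$ sends $t$ to some power $t^a$. The isomorphism on $\pi_0$ of the completions then sends the generator $t-1$ of the augmentation ideal to $t^a-1$, so $a=\pm1$. Thus $f$ corresponds to a map of deloopings of degree $\pm1$, and is an equivalence.

By Proposition \ref{prop:algebraic}, the map $f\mapsto\rho f$ from the space of equivalences to $\Nat(L,\widehat L_0)$ is an inclusion of components. Since $\rho f\simeq\widehat f\rho$, naturally in $f$, it factors through the contractible space of equivalences $L^+\simeq L_0^+$. Its source is nonempty, and is therefore contractible.
\end{proof}

\begin{corollary}\label{cor:none}
For $1\leq n<k\leq\infty$, there is no $k$-fold delooping of $\GL_1$ on $\sA_n$.
\end{corollary}

\begin{proof}
Otherwise there would be an $(n+1)$-fold delooping $Y$. Reversal of loops would be a self-equivalence of the $n$-fold delooping $\Omega Y$ of degree $-1$. By Theorems \ref{thm:assoc} and \ref{thm:En}, every self-equivalence is homotopic to the identity.
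\end{proof}

\section{Point-set models and two examples}\label{sec:models}

Consider any of the four models in \cite{Lind}. Its categories of monoids and commutative monoids present $\sA_1$ and $\sA_\infty$. This follows from \cite[4.1.8.4, 4.5.4.7]{HA} and the Quillen equivalences between the models. For a fibrant ring $R$, the underlying infinite loop space is naturally weakly equivalent to the derived space of maps from the sphere spectrum to $R$. Its invertible components therefore model the functor $\GL_1$ to spaces.

\begin{corollary}\label{cor:models}
Let $g$ be a functor from the fibrant commutative ring spectra in one of these models to connective $\Omega$-spectra. Suppose that a natural chain of weak equivalences of spaces connects the zeroth space of $g(R)$ with $\GL_1R$. Then $g$ induces a functor equivalent to $gl_1$, and there are four such equivalences up to homotopy. A functor from fibrant ring spectra to grouplike $A_\infty$ spaces with the analogous property is equivalent to the standard $A_\infty$ space $\GL_1$, through a contractible space of equivalences.
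\end{corollary}

\begin{proof}
The hypothesis implies that the functor preserves weak equivalences. It therefore defines a delooping of $\GL_1$, after taking classifying spaces in the second case. Now apply Theorems \ref{thm:main} and \ref{thm:count}.
\end{proof}

Passing to homotopy categories recovers \cite[Theorem 1.4]{Lind}. No monoidal comparison between models for spaces is needed.

\begin{remark}
Naturality on homotopy categories is not a sufficient hypothesis in Theorem \ref{thm:main}. Let $G(R)=H\pi_0^\times R\oplus sl_1R$. Translation of components gives an isomorphism $\Omega^\infty G(R)\cong\GL_1R$ of $H$-spaces that is natural on homotopy categories. The Hopf map $\eta$ acts trivially on $\pi_0G(R)$. On the other hand, $\bS$ is a retract of $gl_1\bS[\Omega^\infty\bS]$ by \S\ref{sec:calc}. So $G(R)\not\simeq gl_1R$ for $R=\bS[\Omega^\infty\bS]$.
\end{remark}

\begin{remark}
The theorem also fails for the identity component of $\GL_1$. That space is naturally the zeroth space of both $sl_1R$ and $\tau_{\geq1}R$, and it is classical that these differ for $R=\bS$. Indeed, the infinite loop map $J\colon SO\arr\GL_1\bS$ is onto on $\pi_1$, and $\pi_2SO=0$. So $\eta$ annihilates $\pi_1sl_1\bS$, whereas $\eta^2\neq0$ in $\pi_2\bS$.
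\end{remark}

\appendix

\section{Cosimplicial objects and the bar construction}

The three facts below are known, and we include proofs for convenience. The first is a form of an observation of Bousfield \cite{Bou}.

\begin{lemma}\label{lem:acyclic}
Let $K$ be a based cosimplicial set with $K^0=*$, and let $M$ be a cosimplicial abelian group. Then $\widetilde\bZ[K]\otimes M$ is acyclic.
\end{lemma}

\begin{proof}
The Pontryagin dual of $\bZ[K]$ is the simplicial group of functions $K\arr\bQ/\bZ$. Let $f$ be such a function in degree $q\geq1$, all of whose faces vanish. Let $e$ be the integer-valued characteristic function of the support of $f$. All faces of $e$ vanish as well. The function $h=(s_0e-s_1e)\cdot s_0f$ satisfies $d_0h=ef=f$ and $d_ih=0$ for $i>0$. So $H^q(\bZ[K])=0$ for $q>0$.

It follows that $\widetilde\bZ[K]$ is an acyclic complex of free abelian groups, and so is contractible. The Eilenberg--Zilber theorem gives the claim.
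\end{proof}

\begin{lemma}\label{lem:tot}
Let $X^\bullet$ be a cosimplicial spectrum that is uniformly bounded below. If $H^s(\pi_jX^\bullet)=0$ whenever $j-s<c$, then $\Tot X^\bullet$ is $c$-connective.
\end{lemma}

\begin{proof}
The spectrum $\Tot X^\bullet$ is the limit of the tower $\Tot\tau_{\leq j}X^\bullet$. The layers $\Tot\Sigma^jH\pi_jX^\bullet$ are $c$-connective by hypothesis. So all terms are $c$-connective and the transition maps are onto on $\pi_c$. Now apply the Milnor sequence.
\end{proof}

Let $\kappa$ be $\bS$ or $H\bF_p$. We use the following properties of the iterated bar construction $\Barc^n$ from augmented $E_n$ algebras over $\kappa$ to coaugmented $E_n$ coalgebras \cite[\S\S5.2.3, 5.2.6]{HA}. It is a left adjoint and commutes with base change. The underlying module of $\Barc^n\Free(V)$ is $\kappa\oplus\Sigma^nV$. For $X\in\sT_{\geq n}$, there is a natural equivalence of coalgebras $\Barc^n\bS[\Omega^nX]\simeq\bS[X]$. The last fact that we need is the connected case of Koszul duality; see Matsuoka \cite{Mat}.

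\begin{proposition}\label{prop:koszul}
The functor $\Barc^n$ is fully faithful on algebras with connected augmentation ideal.
\end{proposition}

\begin{proof}
Let $\sD_i$ be the category of connective coaugmented $E_i$ coalgebras over $\kappa$. The ordinary bar construction is a symmetric monoidal functor from $E_1$ algebras in $\sD_i$ to $\sD_{i+1}$, and it preserves connectedness. The functor $\Barc^n$ is the composite, for $0\leq i<n$, of the functors that these induce on $E_{n-i-1}$ algebras \cite[\S5.2.3]{HA}. So it suffices to show that the unit $A\arr\Tot(\Barc A)^{\wedge\bullet}$ is an equivalence for a connected algebra $A$ in $\sD_i$, where the limit is formed in $\sD_i$.

The underlying cosimplicial module is the Amitsur complex of $A\arr\kappa$. The fiber of the map from $A$ to its $q$-th partial totalization is the $(q+1)$-fold smash power over $A$ of the augmentation ideal. This is $(q+1)$-connective. Hence $A$ is the limit in modules, and this limit is preserved by smashing with any connective module. It is therefore also the limit in $\sD_i$.
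\end{proof}

\begin{thebibliography}{99}

\bibitem{ABGHR} M. Ando, A. J. Blumberg, D. Gepner, M. J. Hopkins and C. Rezk, \emph{Units of ring spectra, orientations, and Thom spectra via rigid infinite loop space theory}, J. Topol. 7 (2014), 1077--1117.

\bibitem{Boh} B. B\"ohme, \emph{Global model structures for $*$-modules}, arXiv:1607.00144.

\bibitem{Bou} A. K. Bousfield, \emph{On the homology spectral sequence of a cosimplicial space}, Amer. J. Math. 109 (1987), 361--394.

\bibitem{CNY} S. Carmeli, T. Nikolaus and A. Yuan, \emph{Maps between spherical group rings}, arXiv:2405.06448.

\bibitem{Dwy} W. G. Dwyer, \emph{Strong convergence of the Eilenberg--Moore spectral sequence}, Topology 13 (1974), 255--265.

\bibitem{GGN} D. Gepner, M. Groth and T. Nikolaus, \emph{Universality of multiplicative infinite loop space machines}, Algebr. Geom. Topol. 15 (2015), 3107--3153.

\bibitem{Goo} T. G. Goodwillie, \emph{Calculus III: Taylor series}, Geom. Topol. 7 (2003), 645--711.

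\bibitem{Hig} G. Higman, \emph{The units of group-rings}, Proc. London Math. Soc. (2) 46 (1940), 231--248.

\bibitem{Kan} D. M. Kan, \emph{On monoids and their dual}, Bol. Soc. Mat. Mexicana (2) 3 (1958), 52--61.

\bibitem{Lind} J. A. Lind, \emph{Diagram spaces, diagram spectra and spectra of units}, Algebr. Geom. Topol. 13 (2013), 1857--1935.

\bibitem{HA} J. Lurie, \emph{Higher Algebra}, 2017.

\bibitem{Man} M. A. Mandell, \emph{Cochains and homotopy type}, Publ. Math. Inst. Hautes \'Etudes Sci. 103 (2006), 213--246.

\bibitem{Mat} T. Matsuoka, \emph{Koszul duality between $E_n$-algebras and coalgebras in a filtered category}, arXiv:1409.6943.

\bibitem{MQR} J. P. May, \emph{$E_\infty$ ring spaces and $E_\infty$ ring spectra}, with contributions by F. Quinn, N. Ray and J. Tornehave, Lecture Notes in Math. 577, Springer, 1977.

\bibitem{MT} J. P. May and R. Thomason, \emph{The uniqueness of infinite loop space machines}, Topology 17 (1978), 205--224.

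\bibitem{Oli} R. Oliver, \emph{Whitehead groups of finite groups}, London Math. Soc. Lecture Note Ser. 132, Cambridge Univ. Press, 1988.

\bibitem{Sag} S. Sagave, \emph{Spectra of units for periodic ring spectra and group completion of graded $E_\infty$ spaces}, Algebr. Geom. Topol. 16 (2016), 1203--1251.

\bibitem{Schl} C. Schlichtkrull, \emph{Units of ring spectra and their traces in algebraic $K$-theory}, Geom. Topol. 8 (2004), 645--673.

\bibitem{Schw} S. Schwede, \emph{Orbispaces, orthogonal spaces, and the universal compact Lie group}, Math. Z. 294 (2020), 71--107.

\bibitem{Seg} G. Segal, \emph{Configuration-spaces and iterated loop-spaces}, Invent. Math. 21 (1973), 213--221.

\end{thebibliography}

\end{document}
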